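# Sharp Competitive Analysis of Control with Predictions in Linear Time-Varying Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best competitive ratio for online control of a linear time-varying system with strongly convex costs, when costs, dynamics and disturbances are visible $k$ steps ahead. Over systems that can be stabilized online with $\ell_2$-gain $\gamma$, the optimal ratio is exactly $1+s_k^{-2}$ for every $k\ge1$, where $s_0=0$ and $s_{j+1}=s_j+\gamma^{-1}\sqrt{1+s_j^2}$. For $k\ge\gamma$ this is $1+\Theta(\rho^{2k})$, with $\rho=\gamma/(1+\gamma)$. Ordinary predictive control attains the optimal rate $\rho^{2k}$ in both competitive ratio and dynamic regret, without a terminal cost and without controllability. Earlier bounds for general costs decay as $\lambda^k$ with $\lambda>\rho$. We also find the exact competitive ratio of smoothed online convex optimization for every prediction window.

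## 1 Introduction

We consider a controller that steers a linear time-varying (LTV) system $x_t=A_tx_{t-1}+B_tu_t+w_t$ and pays a convex cost $f_t(x_t)+c_t(u_t)$ at each of $T$ steps. It sees the matrices, disturbances and costs of the next $k$ steps only. We ask how close it can come to the offline optimum.

Lin, Hu, Sun, Shi, Qu and Wierman [1] gave the first guarantees in this setting. For uniformly controllable systems and large $k$, they showed that model predictive control (MPC) has dynamic regret $O(\lambda^kT)$, for an explicit $\lambda<1$. If every plan is forced to end at the origin, MPC also has competitive ratio $1+O(\lambda^k)$. Their perturbation method was extended in [2] to prediction errors and, under further regularity assumptions, to constraints and nonlinear dynamics. With exact predictions, the LTV bound there is again $O(\lambda^kT)$.

More is known for time-invariant dynamics and quadratic costs, where optimal actions have closed forms [3, 4, 5]. For example, Pai et al. [5] obtain regret $O(k^2\lambda_\infty^{2k}T)$ without a terminal cost, where $\lambda_\infty$ comes from a Riccati equation. Exponentially small lower bounds appear in [6, 7], but they do not match the exponent in [1].

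Exact competitive ratios are known in two settings. For a known system with known quadratic costs, they follow from $H_\infty$ and Nehari theory [8, 9]. For smoothed online convex optimization (SOCO) with $k=1$, the ratio was found by Goel et al. [10], and He et al. [11] recently treated costs with quadratic growth. To our knowledge, neither the optimal ratio nor its optimal decay rate was known for LTV systems with general costs.

**Contributions.** We measure a system by one number, the $\ell_2$-gain $\gamma$ of a linear stabilizer, and put $\rho=\gamma/(1+\gamma)$.

1. We find the exact optimal competitive ratio for all $\gamma>0$ and $k\ge1$ (Theorem 3.3). The result covers convex input constraints for stable systems and convex state constraints for fully actuated systems.
2. If the stabilizer exists only in hindsight, the optimal excess over $1$ is asymptotically unchanged, and the shortest window that permits a bounded ratio has order $\gamma$ (Theorem 3.4).
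3. MPC with no terminal cost has competitive ratio $1+O(\rho^{2k})$ and regret $O(\rho^{2k}(\|x_0\|^2+\sum_t\|w_t\|^2))$ (Theorems 4.2 and 4.3). In the setting of [1], this holds for every admissible terminal cost, and $\rho^{2k}<\lambda^{2k}$ (Theorem 4.4).
4. We find the exact ratio for SOCO with any window (Theorem 3.2).

The exact upper bounds come from drawing the instance at random and splitting each variable according to when information about it arrives. The pieces are orthogonal even when the costs are not quadratic. A limitation is that the optimal controller is obtained by a minimax argument, and we give no efficient implementation of it. MPC is efficient and attains the optimal exponent, with a larger prefactor in our bound.

## 2 Background and Setting

Given $x_0\in\mathbb R^n$, the offline problem is

$$
\min\ \sum_{t=1}^T\big(f_t(x_t)+c_t(u_t)\big)\quad\text{s.t.}\quad x_t=A_tx_{t-1}+B_tu_t+w_t .
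$$

Its value is $\mathrm{cost}(OPT)$ and its solution is $(x^*,u^*)$. Put $\vartheta_t=(A_t,B_t,w_t,f_t,c_t)$. A controller with window $k$ knows $x_0$ and $T$ and chooses $u_t$ from $\vartheta_{1:t+k-1}$, with indices capped at $T$. This is the model of [1], with the indices of $A,B,u,w$ shifted by one.

A controller is *$R$-competitive* if its cost never exceeds $R\cdot\mathrm{cost}(OPT)$. Its *dynamic regret* is its cost minus $\mathrm{cost}(OPT)$.

### 2.1 Assumptions

**Assumption 2.1 (Costs).** The functions $f_t,c_t$ are closed, nonnegative, and zero at the origin. Each $f_t$ is $m_f$-strongly convex and $\ell_f$-smooth. Each $c_t$ is $m_c$-strongly convex and $\ell_c$-smooth. One of $\ell_f,\ell_c$ may be infinite, in which case that cost may be nonsmooth and take the value $+\infty$. If $\ell_f=\infty$, every $B_t$ has full row rank.

As in [1], a shift of coordinates moves general minimizers to the origin. We replace controllability by a weaker requirement.

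**Assumption 2.2 (Stabilizer with gain $\gamma$).** There are matrices $K_{t,\tau}$, $0\le\tau<t\le T$, such that for all $\delta_0,\dots,\delta_{T-1}\in\mathbb R^n$ the response

$$
\xi_0=0,\qquad \nu_t=\sum_{\tau<t}K_{t,\tau}\delta_\tau,\qquad \xi_t=A_t(\xi_{t-1}+\delta_{t-1})+B_t\nu_t
$$

satisfies, with the convention $\infty\cdot0=0$,

$$
\sum_{t=1}^T\big(\ell_f\|\xi_t\|^2+\ell_c\|\nu_t\|^2\big)\le\gamma^2m_f\sum_{t=0}^{T-1}\|\delta_t\|^2 .
$$

This is an $H_\infty$ bound on the response to displacements of the state. The stabilizer is *online* if $K_{t,\cdot}$ is known when $u_t$ is chosen. Formally, it is then part of $\vartheta_{1:t+k-1}$. We need no separate bounds on $A_t$, $B_t$ or $B_t^\dagger$.

**Example 2.1 (The setting of [1]).** Suppose all costs, including $f_T$, are smooth. Suppose also that $A_t,B_t$ are uniformly bounded and the $d$-step controllability matrices have least singular value bounded below.

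Appendix C of [1] gives an explicit constant $C(d)$ with the following property. The minimum-norm input that steers $x$ to $0$ in $d$ steps, under disturbances $\zeta$, yields a state and input trajectory of norm at most $C(d)\|(x,\zeta)\|$. The same constant bounds the $d$-step free response.

Cancel each $\delta_\tau$ in this way, using no input if $\tau>T-d$. At most $d$ responses overlap, so Assumption 2.2 holds with

$$
\gamma^2=d\kappa,\qquad \kappa=\max(\ell_f,\ell_c)\,C(d)^2/m_f .
$$

This stabilizer is online when $k\ge d$, which [1] also requires. Scale the input so that $m_c\le m_f$. Appendix H then shows that the rate $\lambda$ of [1] satisfies

$$
\ln\frac1\lambda\le\frac2{d\kappa}<\frac1{1+\sqrt{d\kappa}}\le\ln\frac1\rho. \tag{1}
$$

**Example 2.2 (Stabilizable and constrained systems).** Any bounded, exponentially stabilizing linear feedback gives a gain independent of $T$. If the open loop is exponentially stable, we may take $\nu=0$ and $\ell_c=\infty$, so $c_t$ may include any closed convex input constraint. If every $B_t$ has full row rank, then $\nu_t=-B_t^\dagger A_t\delta_{t-1}$ gives $\xi=0$. We may then take $\ell_f=\infty$, so $f_t$ may include any closed convex state constraint.

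### 2.2 Predictive Control

We write $PC_k$ for Algorithm 1 of [1], with terminal cost $F$. At a step $t$ with $t+k-1<T$, it minimizes

$$
\sum_{i=t}^{t+k-1}\big(f_i(x_i)+c_i(u_i)\big)+F(x_{t+k-1})
$$

from the current state and applies the first input. Once the window reaches $T$, it finishes optimally.

## 3 A Martingale Approach

We first pass from worst-case instances to random ones, following the minimax principle used in [12, 13].

**Lemma 3.1.** Let $\mathcal I$ be a set of instances with common dimensions, $T$ and $x_0$. Assume the costs are closed, convex and nonnegative, $c_t(u)\ge\frac{m_c}2\|u\|^2$, and $\mathrm{cost}(OPT)<\infty$. Suppose that for every finitely supported distribution on $\mathcal I$, some controller with window $k$ has expected cost at most $R\cdot\mathbb E\,\mathrm{cost}(OPT)$. Then some deterministic controller with window $k$ is $R$-competitive on $\mathcal I$.

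Fix such a distribution, and let $\mathbb E_i$ denote expectation given $\vartheta_{1:i}$. A random variable attached to step $t$ splits into orthogonal pieces under the projections

$$
\Delta^0_t=\mathbb E_t,\qquad \Delta_t^j=\mathbb E_{t+j}-\mathbb E_{t+j-1}\quad(j\ge1).
$$

An online decision may use only the pieces with $j<k$. We taper the pieces by weights $1=\phi_0\ge\dots\ge\phi_k=0$. Since

$$
\sum_{j=0}^k\phi_j\Delta_t^j=\sum_{j=0}^{k-1}(\phi_j-\phi_{j+1})\,\mathbb E_{t+j}, \tag{2}
$$

tapering is an average of conditional expectations. By Jensen's inequality, it cannot increase the expectation of a convex function determined by $\vartheta_{1:t}$. The averaging is related in spirit to averaging fixed horizon control [14]. Our choice of weights adapts the ground-state and localization identities for Schrödinger operators [15].

### 3.1 Smoothed Online Convex Optimization

In SOCO, the learner chooses $x_t$ knowing $f_{1:t+k-1}$ and pays $f_t(x_t)+\frac12\|x_t-x_{t-1}\|^2$. There are no dynamics to respect, so it can play the tapered offline optimum directly.

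**Theorem 3.2.** Let the $f_t$ be closed, proper, nonnegative and $\mu$-strongly convex, and define $q\in(0,1)$ by $q+1/q=2+\mu$. For every $k\ge1$, the optimal competitive ratio over all horizons is

$$
\frac{1+q^{2k-1}}{1-q^{2k}} .
$$

For $k=1$ this equals $\frac12(1+\sqrt{1+4/\mu})$, the value found in [10]. The proof is in Appendix C.

### 3.2 Linear Time-Varying Systems

In an LTV system, a tapered trajectory violates the dynamics. We therefore taper Lagrange multipliers, which are unconstrained. This turns a dual solution of the online problem into a dual solution of the offline problem, and Assumption 2.2 pays for the error. Define

$$
s_0=0,\qquad s_{j+1}=s_j+\frac1\gamma\sqrt{1+s_j^2},\qquad R_k(\gamma)=1+\frac1{s_k^2}.
$$

**Theorem 3.3.** Let $\gamma>0$ and $k\ge1$.

1. Under Assumptions 2.1 and 2.2 with an online stabilizer, some deterministic controller with window $k$ is $R_k(\gamma)$-competitive.
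2. No smaller function of $(\gamma,k)$ has this property. This remains true for randomized controllers on scalar systems with $f_t=c_t=\frac12(\cdot)^2$ and matrices known in advance.

For example, $R_1(\gamma)=1+\gamma^2$. In general (Appendix H),

$$
\frac1{(\rho^{-k}-1)^2}\le R_k(\gamma)-1\le\frac4{(\rho^{-k}-1)^2}. \tag{3}
$$

So the excess over $1$ is $\Theta(\gamma^2/k^2)$ for $k\le\gamma$ and $\Theta(\rho^{2k})$ for $k\ge\gamma$, with absolute constants.

The theorem describes the worst system of gain $\gamma$, and a particular system may be easier. The extremal system depends on $k$ and is actuated only once in $k+1$ steps. However, the base $\rho$ cannot be lowered even for controllable time-invariant scalar systems (Appendix E.2).

A stabilizer may also depend on matrices far beyond the window. The next result shows that this matters little once $k$ is large compared with $\gamma$.

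**Theorem 3.4.** Consider all instances satisfying Assumptions 2.1 and 2.2, with the stabilizer not disclosed.

1. If $k\ge\pi\gamma/2$, some controller is $(1+\tilde s_k^{-2})$-competitive, where $\beta=\pi/(2k)$ and
$$
\tilde s_0=0,\qquad\tilde s_{j+1}=\tilde s_j\cos\beta+\sqrt{(\gamma^{-2}-\sin^2\beta)(1+\tilde s_j^2)}. \tag{4}
$$
For $k>5\gamma$, this ratio is at most $1+(1-5\gamma/k)^{-2}(R_k(\gamma)-1)$.
2. If $k\le\gamma/3$, no controller has a competitive ratio bounded independently of $T$, already for $n=2$ and quadratic costs.

The upper bounds of both theorems are proved in Appendix D, and the lower bounds in Appendix E.

## 4 Performance Guarantees for Predictive Control

We now show that $PC_k$ attains the optimal exponent. Assumptions 2.1 and 2.2 hold throughout this section. The stabilizer enters only the analysis and need not be online.

### 4.1 Dynamic Regret

The analysis in [1] converts a trajectory error of order $\lambda^k$ into a cost error of the same order. We instead use the cost-difference identity [16], as [4, 5] do for quadratic costs. The loss at each step is then quadratic in an error of the costate.

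Call a trajectory on $[\tau,\sigma]$ *extremal*, with costates $\pi_\tau,\dots,\pi_\sigma$, if there are vectors $p_t$ such that

$$
\pi_{t-1}=A_t^\top p_t,\qquad p_t-\pi_t\in\partial f_t(x_t),\qquad -B_t^\top p_t\in\partial c_t(u_t)\qquad(\tau<t\le\sigma).
$$

These are the optimality conditions for a terminal cost with gradient $\pi_\sigma$. The following perturbation bound has the sharp rate $\rho$.

**Lemma 4.1.** Let bars denote differences between two extremals on $[\tau,\sigma]$ for the same instance.

1. If $\bar x_\tau=0$, then $\|\bar\pi_\tau\|\le(1+\gamma)\rho^{\sigma-\tau}\|\bar\pi_\sigma\|$ and $\langle\bar\pi_\sigma,\bar x_\sigma\rangle\le-m_f\|\bar x_\sigma\|^2$.
2. If $\bar\pi_\sigma=0$, then $\|\bar\pi_t\|\le\gamma^2m_f\|\bar x_\tau\|$ and $\|\bar x_t\|\le(1+\gamma)\|\bar x_\tau\|$ for $\tau\le t\le\sigma$.

**Theorem 4.2.** If $\ell_f<\infty$ and $(1+\gamma)^3\rho^k\le\frac12$, then $PC_k$ with $F=0$ has dynamic regret at most

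$$
2(1+\gamma)^4\big(\gamma\sqrt{m_f}+\sqrt{\ell_f}\big)^2\rho^{2k}\Big(\|x_0\|^2+\sum_{t=1}^T\|w_t\|^2\Big).
$$

Conversely, every controller has regret at least $\frac12\rho^{2k}\sum_t\|w_t\|^2>0$ on some instance with gain $\gamma$, $m_f=\ell_f=1$ and $x_0=0$.

For bounded disturbances, the upper bound is $O(\rho^{2k}T)$.

### 4.2 Competitive Ratio

The authors of [1] ask whether their terminal constraint can be relaxed. It can be removed.

**Theorem 4.3.** If $(1+\gamma)^3\rho^k\le\frac12$, then $PC_k$ with $F=0$ has competitive ratio at most $1+4(1+\gamma)^4\rho^{2k}$.

Under controllability, the terminal cost does not affect the rate.

**Theorem 4.4.** In the setting of Example 2.1, let $F$ be any closed convex function with $F\ge0=F(0)$, including the indicator of the origin. For $k\ge k_0$, $PC_k$ has competitive ratio at most $1+M\rho^{2k}$ and regret at most $M\rho^{2k}(\|x_0\|^2+\sum_t\|w_t\|^2)$. Here $k_0$ and $M$ depend only on the constants in Assumption 2.1 and Example 2.1.

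By (1), this more than doubles the exponent in both the regret bound and the competitive bound of [1]. We leave three questions open: an efficient controller with ratio exactly $R_k(\gamma)$, the exact threshold between $\gamma/3$ and $\pi\gamma/2$ in Theorem 3.4, and simultaneous state and input constraints.

## A Definitions and Notation

Norms are Euclidean, and $1/\infty=0$. The convex conjugate of $g$ is $g^*$. A closed proper convex $g$ is $m$-strongly convex exactly when $g^*$ is $1/m$-smooth. Dividing all costs by $m_f$ changes neither $\gamma$ nor any ratio, so **we take $m_f=1$ in Appendices D–G**.

Under Assumption 2.1, every initial state and disturbance sequence admits an online trajectory of finite cost. Use $u=0$ if $\ell_f<\infty$, and steer to $x_t=0$ otherwise. The optimal values below are therefore finite convex functions of the disturbances. Their subgradients are Lagrange multipliers, so strong duality holds. Minima are attained by strong convexity.

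All probability spaces are finite, with atoms of positive mass. For random sequences put $\langle z,z'\rangle_{\mathbb E}=\mathbb E\sum_{t=1}^T\langle z_t,z'_t\rangle$, with norm $\|\cdot\|_{\mathbb E}$. The maps $(\Delta^jz)_t=\Delta_t^jz_t$ are mutually orthogonal projections. For weights $\psi=(\psi_0,\dots,\psi_k)$, put $S_\psi=\sum_{j=0}^k\psi_j\Delta^j$. A sequence is *adapted* if $z_t$ is a function of $\vartheta_{1:t+k-1}$.

Our lower bounds average over random instances. They apply to randomized controllers by conditioning on the random seed.

## B Proof of Lemma 3.1

First let $\Omega\subset\mathcal I$ be finite. On $\Omega$, a controller is a finite vector $u$ with one action for each history $(t,\vartheta_{1:t+k-1})$. Its cost $J_\omega(u)$ on instance $\omega$ is closed and convex, and $\max_\omega J_\omega$ is coercive. Hence

$$
Z=\{z\in\mathbb R^\Omega:\text{ some }u\text{ has }J_\omega(u)\le z_\omega\text{ for all }\omega\}
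$$

is closed, convex and upward closed. It lies in the nonnegative orthant, and it is nonempty by the hypothesis for the uniform distribution.

Suppose $z^*=(R\cdot\mathrm{cost}_\omega(OPT))_\omega\notin Z$. Separation gives a vector $a\ge0$ with $\inf_Z\langle a,z\rangle>\langle a,z^*\rangle$. This persists when a small positive constant is added to every entry of $a$. Normalizing $a$ to a distribution contradicts the hypothesis. So the lemma holds for finite sets.

In general, choose for each history $h$ an instance $\omega_h$ extending it. Let $\mathcal B_h$ be the closed ball about $0$ of radius $(2R\,\mathrm{cost}_{\omega_h}(OPT)/m_c)^{1/2}$. The product $\prod_h\mathcal B_h$ is compact, and the controllers in it that are $R$-competitive on a given instance form a closed set.

These closed sets have the finite intersection property. Given a finite $\Omega$, add $\omega_h$ for each history $h$ of $\Omega$ and apply the finite case. The resulting actions at these histories lie in $\mathcal B_h$, and we set all other actions to zero. By compactness, the sets have a common point. ∎

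## C Proof of Theorem 3.2

For a sequence $d=(d_j)_{j\ge0}$, let

$$
\mathcal E(d)=\sum_{j\ge0}\|d_j-d_{j+1}\|^2+\mu\sum_{j\ge1}\|d_j\|^2 .
$$

Suppose scalars $h_j$ satisfy $h_0=1$, and $h_{j-1}+h_{j+1}=(2+\mu)h_j$ whenever $j\ge1$ and $h_j\ne0$. Expanding squares gives, for finitely supported $z$,

$$
\mathcal E(hz)=(1-h_1)\|z_0\|^2+\sum_{j\ge0}h_jh_{j+1}\|z_j-z_{j+1}\|^2. \tag{5}
$$

Put $\phi_j=(1-q^{2(k-j)})/(1-q^{2k})$ for $j\le k$, and $\phi_j=0$ for $j>k$. Identity (5) applies to both $h_j=q^j$ and $h_j'=\phi_jq^j$. We have $0\le h'\le h$ and

$$
R:=\frac{1-h_1'}{1-h_1}=\frac{1+q^{2k-1}}{1-q^{2k}}\ge1 .
$$

Writing $d=hz$ shows that $\mathcal E(\phi d)\le R\,\mathcal E(d)$ for every finitely supported $d$.

**Upper bound.** Fix a distribution and play the adapted sequence $x=S_\phi x^*$. Let $d^i_j=(\mathbb E_i-\mathbb E_{i-1})x^*_{i-j}$ for $j<i$, and $d^i_j=0$ otherwise. Put

$$
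H_t=\mathbb Ef_t(x_t^*)-\frac\mu2\sum_{i>t}\mathbb E\|d^i_{i-t}\|^2.
$$

Jensen's inequality for the convex function $f_t-\frac\mu2\|\cdot\|^2$ gives $H_t\ge\mathbb Ef_t(\mathbb E_tx_t^*)\ge0$. By (2), it also gives

$$
\mathbb Ef_t(x_t)\le H_t+\frac\mu2\sum_{i>t}\phi_{i-t}^2\,\mathbb E\|d^i_{i-t}\|^2 .
$$

The movement has the orthogonal decomposition

$$
x_t-x_{t-1}=\mathbb E_{t-1}(x_t^*-x_{t-1}^*)+\sum_{i\ge t}\big(\phi_{i-t}d^i_{i-t}-\phi_{i-t+1}d^i_{i-t+1}\big).
$$

The same holds for $x^*$ with all weights equal to $1$. With $H=\sum_t\big(H_t+\frac12\mathbb E\|\mathbb E_{t-1}(x_t^*-x_{t-1}^*)\|^2\big)\ge0$, we obtain

$$
\mathbb E\,\mathrm{cost}(x)\le H+\frac12\sum_i\mathbb E\,\mathcal E(\phi d^i),\qquad
\mathbb E\,\mathrm{cost}(OPT)=H+\frac12\sum_i\mathbb E\,\mathcal E(d^i).
$$

Now apply Lemma 3.1 with $A_t=B_t=I$, $w_t=0$ and $c_t=\frac12\|\cdot\|^2$.

**Lower bound.** Take $n=1$, $x_0=0$ and $f_t(x)=\frac\mu2x^2$ for $t<T$. Let $f_T$ be the indicator of $+1$ or of $-1$, with equal probability. Let $x^\pm$ be the learner's two trajectories, and put $d_j=(x^+_{T-j}-x^-_{T-j})/2$.

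Finite cost forces $d_0=1$, and the window forces $d_j=0$ for $j\ge k$. By the parallelogram law and (5) for $h'$, the expected cost is at least $\frac12\mathcal E(d)\ge\frac12(1-h_1')$. The offline trajectory $x_{T-j}=\pm q^j$ has cost tending to $\frac12(1-q)$ as $T\to\infty$. ∎

## D Proof of the Upper Bounds in Theorems 3.3 and 3.4

Absorb $A_1x_0$ into $w_1$, so that $x_0=0$. To any sequence $p_{1:T}$ associate

$$
\pi_{t-1}=A_t^\top p_t,\qquad\pi_T=0,\qquad r_t=-B_t^\top p_t .
$$

If $p$ is random and adapted, also put $y_t=\mathbb E_{t+k-1}(p_t-\pi_t)$. We need three lemmas. The first is the dual form of Assumption 2.2.

**Lemma D.1.** (a) For every instance, every $p$ and every $\tau\ge0$,

$$
\sum_{t\ge\tau}\|\pi_t\|^2\le\gamma^2\sum_{t>\tau}\Big(\frac{\|p_t-\pi_t\|^2}{\ell_f}+\frac{\|r_t\|^2}{\ell_c}\Big).
$$

(b) If the stabilizer is online and $p$ is adapted, then $\|\pi\|_{\mathbb E}^2\le\gamma^2\big(\|y\|_{\mathbb E}^2/\ell_f+\|r\|_{\mathbb E}^2/\ell_c\big)$.

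*Proof.* Drive the stabilizer with $\delta_t=\pi_t$ for $t\ge\tau$ and $\delta_t=0$ for $t<\tau$. Then

$$
\sum_{t\ge\tau}\|\pi_t\|^2=\sum_t\langle p_t,\xi_t-A_t\xi_{t-1}-B_t\nu_t\rangle=\sum_{t>\tau}\big(\langle p_t-\pi_t,\xi_t\rangle+\langle r_t,\nu_t\rangle\big).
$$

Cauchy–Schwarz and Assumption 2.2 give (a). For (b), take $\tau=0$. Both $\delta_{t-1}$ and $K_{t,\cdot}$ are functions of $\vartheta_{1:t+k-1}$, so $\xi$ is adapted. After taking expectations we may replace $p_t-\pi_t$ by $y_t$, and we conclude in the same way. ∎

Fix an adapted $p$. For weights $\psi$, let $p^\psi=S_\psi p$, which is adapted. The matrices $A_t,B_t$ commute with $\mathbb E_i$ for $i\ge t$. Also $\Delta^0_{t+1}=\Delta^0_t+\Delta^1_t$, and $\Delta^j_{t+1}=\Delta_t^{j+1}$ for $j\ge1$. So the sequences associated with $p^\psi$ are

$$
r^\psi=S_\psi r,\qquad\pi^\psi=\psi_0\Delta^0\pi+\sum_{j=1}^k\psi_{j-1}\Delta^j\pi .
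$$

Since $p-\pi=y-\Delta^k\pi$, we have

$$
Y^\psi:=S_\psi y+\sum_{j=1}^k(\psi_j-\psi_{j-1})\Delta^j\pi=p^\psi-\pi^\psi+\psi_k\Delta^k\pi. \tag{6}
$$

Put $Q(\psi)=\|Y^\psi\|_{\mathbb E}^2/\ell_f+\|r^\psi\|_{\mathbb E}^2/\ell_c$.

**Lemma D.2.** The inequality

$$
\sum_{j=1}^k\psi_{j-1}^2\|\Delta^j\pi\|_{\mathbb E}^2\le\gamma^2Q(\psi)
$$

holds if the stabilizer is online, or if $\psi_k=0$, or if $\psi_0=0$.

*Proof.* The left side is at most $\|\pi^\psi\|^2_{\mathbb E}$. In the first case, apply Lemma D.1(b) to $p^\psi$, noting that $\mathbb E_{t+k-1}(p_t^\psi-\pi_t^\psi)=\mathbb E_{t+k-1}Y_t^\psi$. In the second case $Y^\psi=p^\psi-\pi^\psi$, so we apply Lemma D.1(a) with $\tau=0$ and take expectations.

In the third case, fix $i$ and let $D_i=\mathbb E_i-\mathbb E_{i-1}$. The sequences associated with $D_ip^\psi$ are $D_i\pi^\psi$ and $D_ir^\psi$. Indeed, $A_t,B_t$ commute with $D_i$ for $t<i$. For $t\ge i$, the vectors $D_ip_t^\psi$, $D_i\pi_{t-1}^\psi$ and $D_ir_t^\psi$ all vanish, because $\mathbb E_tp_t^\psi=0$.

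Apply Lemma D.1(a) to $D_ip^\psi$ with $\tau=\max(i-k,0)$. For $t<\tau$ we have $D_i\pi_t^\psi=0$. For $t>\tau$, (6) gives $D_i(p_t^\psi-\pi_t^\psi)=D_iY_t^\psi$. Taking expectations and summing over $i$ gives $\|\pi^\psi\|_{\mathbb E}^2\le\gamma^2Q(\psi)$. ∎

We now choose the weights. Use the recursion (4) with $\beta=0$ for Theorem 3.3, so that $\tilde s_j=s_j$, and with $\beta=\pi/(2k)$ for Theorem 3.4. In both cases $\gamma\sin\beta<1$. Let $R=1+\tilde s_k^{-2}$ and

$$
e_j=(\tilde s_{k-j},\ \cos j\beta,\ \sin j\beta)\in\mathbb R^3\qquad(0\le j\le k).
$$

Put $v_0=e_0/\tilde s_k$, and let $v_j$ be the orthogonal projection of $v_{j-1}$ onto the line through $e_j$. Write $v_j=(\phi_j,\chi_j,\chi_j')$. By construction, $\|v_j\|^2\le R$ and $v_j\perp v_j-v_{j-1}$.

**Lemma D.3.** We have $1=\phi_0\ge\dots\ge\phi_k=0$, and for $1\le j\le k$,

$$
\gamma^2\|v_j-v_{j-1}\|^2=\chi_{j-1}^2+\chi_{j-1}'^{\,2},\qquad
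\frac{(\phi_j-\phi_{j-1})^2}{R-\phi_j^2}\le\frac{\|v_j-v_{j-1}\|^2}R .
$$

*Proof.* Let $s=\tilde s_{k-j}$ and $s'=\tilde s_{k-j+1}$. Consecutive vectors $e_{j-1},e_j$ have inner product $ss'+\cos\beta\ge0$. By induction $v_{j-1}=a\,e_{j-1}$ with $a\ge0$, and $a^2=\chi_{j-1}^2+\chi_{j-1}'^{\,2}$. Computing the projection and using (4),

$$
\phi_{j-1}-\phi_j=a\,\frac{s'-s\cos\beta}{1+s^2}\ge0,\qquad
\|v_j-v_{j-1}\|^2=a^2\Big(\frac{(s'-s\cos\beta)^2}{1+s^2}+\sin^2\beta\Big)=\frac{a^2}{\gamma^2}.
$$

Finally, let $z=(1,0,0)-\phi_jv_j/R$. Then $\phi_j-\phi_{j-1}=\langle z,v_j-v_{j-1}\rangle$ and $\|z\|^2\le1-\phi_j^2/R$. Cauchy–Schwarz gives the last claim. ∎

We return to the theorems.

**Step 1: duality.** The least expected cost of a controller is the minimum over adapted trajectories. By strong duality, it equals the supremum over adapted $p$ of

$$
\langle p,w\rangle_{\mathbb E}-\mathbb E\sum_t\big(f_t^*(y_t)+c_t^*(r_t)\big).
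$$

On each instance, apply weak duality for the offline problem with multiplier $p^\phi/R$. We have $p^\phi-\pi^\phi=Y^\phi$ because $\phi_k=0$. We also have $\langle p^\phi,w\rangle_{\mathbb E}=\langle p,w\rangle_{\mathbb E}$ because $S_\phi w=w$. Thus

$$
R\cdot\mathbb E\,\mathrm{cost}(OPT)\ge\langle p,w\rangle_{\mathbb E}-R\,\mathbb E\sum_t\big(f_t^*(Y_t^\phi/R)+c_t^*(r_t^\phi/R)\big).
$$

By Lemma 3.1, it suffices to prove

$$
R\,\mathbb E\sum_t\big(f_t^*(Y_t^\phi/R)+c_t^*(r_t^\phi/R)\big)\le\mathbb E\sum_t\big(f_t^*(y_t)+c_t^*(r_t)\big). \tag{7}
$$

Write $f_t^*=\frac1{2\ell_f}\|\cdot\|^2+g_t$ and $c_t^*=\frac1{2\ell_c}\|\cdot\|^2+h_t$. The functions $g_t,h_t$ are convex, nonnegative, and zero at the origin. Moreover, $g_t$ is $\alpha$-smooth, with $\alpha=1-1/\ell_f$. Put

$$
Q_0=\frac{\|y\|_{\mathbb E}^2}{\ell_f}+\frac{\|r\|_{\mathbb E}^2}{\ell_c},\qquad N=\sum_{j=1}^k\|v_j-v_{j-1}\|^2\,\|\Delta^j\pi\|_{\mathbb E}^2 .
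$$

**Step 2: the quadratic parts.** Expand (6) for each of the three coordinates of $v$. The cross terms cancel because $v_j\perp v_j-v_{j-1}$. Hence

$$
Q(\phi)+Q(\chi)+Q(\chi')\le RQ_0+N/\ell_f .
$$

Lemma D.2 applies to $\chi$ and $\chi'$, since either the stabilizer is online or $\chi_k=\chi'_0=0$. With Lemma D.3 it gives $Q(\chi)+Q(\chi')\ge N$. Therefore

$$
\frac{Q(\phi)}{2R}\le\frac{Q_0}2-\frac{\alpha N}{2R}. \tag{8}
$$

**Step 3: the remaining parts.** Convexity, $h_t(0)=0$ and (2) give

$$
R\,\mathbb E\sum_th_t(r_t^\phi/R)\le\mathbb E\sum_th_t(r_t^\phi)\le\mathbb E\sum_th_t(r_t). \tag{9}
$$

We claim that

$$
R\,\mathbb E\sum_tg_t(Y_t^\phi/R)-\mathbb E\sum_tg_t(y_t)\le\frac{\alpha N}{2R}. \tag{10}
$$

If $\alpha=0$, then $g_t=0$ and there is nothing to prove. Otherwise $g_t^*=\frac1{2\alpha}\|\cdot\|^2+\tilde g_t$, with $\tilde g_t$ convex and nonnegative. Let $z_t=\nabla g_t(Y_t^\phi/R)$. Fenchel's equality and inequality give

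$$
Rg_t(Y_t^\phi/R)=\langle z_t,Y_t^\phi\rangle-Rg_t^*(z_t),\qquad
g_t(y_t)\ge\langle(S_\phi z)_t,y_t\rangle-g_t^*((S_\phi z)_t).
$$

By (2), $\mathbb E\tilde g_t((S_\phi z)_t)\le\mathbb E\tilde g_t(z_t)\le R\,\mathbb E\tilde g_t(z_t)$. So the left side of (10) is at most

$$
\langle z,Y^\phi-S_\phi y\rangle_{\mathbb E}-\frac{R\|z\|_{\mathbb E}^2-\|S_\phi z\|_{\mathbb E}^2}{2\alpha}
\le\frac\alpha2\sum_{j=1}^k\frac{(\phi_j-\phi_{j-1})^2}{R-\phi_j^2}\|\Delta^j\pi\|_{\mathbb E}^2 ,
$$

where we used (6) and maximized over each $\Delta^jz$ separately. Lemma D.3 now gives (10).

Adding (8), (9) and (10) proves (7). The comparison of $\tilde s_k$ with $s_k$ is in Appendix H. ∎

## E Proof of the Lower Bounds

Throughout this section, $f_t=c_t=\frac12\|\cdot\|^2$.

### E.1 Theorem 3.3(2) and the converse in Theorem 4.2

Define

$$
P_t=\frac{\gamma\sqrt{1+s_{t-1}^2}}{s_t}\quad(1\le t\le k),\qquad
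\Pi_t=\frac{\gamma\sqrt{1+s_{t-1}^2}}{s_{t-1}}\quad(2\le t\le k).
$$

The recursion for $s_t$ gives $P_1=\gamma^2=s_1^{-2}$ and

$$
\frac1{P_t}=\frac1{\Pi_t}+\frac1{\gamma^2},\qquad s_t^2P_t=1+s_{t-1}^2(1+\Pi_t). \tag{11}
$$

Take a scalar system with $T=k+1$, $x_0=0$, $A_1=0$, $B_1=b$, and $B_t=0$ for $t\ge2$. Let $A_t^2=P_{t-1}/(1+\Pi_t)$ for $2\le t\le k$, and $A_{k+1}^2=P_k$. The only disturbance is $w_{k+1}$, a uniform random sign.

The zero stabilizer has gain at most $\gamma$. Indeed, by (11) and Cauchy–Schwarz, for $2\le t\le k$,

$$
\xi_t^2+P_t(\xi_t+\delta_t)^2\le(1+\Pi_t)\xi_t^2+\gamma^2\delta_t^2=P_{t-1}(\xi_{t-1}+\delta_{t-1})^2+\gamma^2\delta_t^2 .
$$

Summing, with $\xi_1=0$ and $\xi_{k+1}^2=P_k(\xi_k+\delta_k)^2$, gives $\sum\xi_t^2\le\gamma^2\sum\delta_t^2$.

Induction with (11) shows that every trajectory has $\sum_{i=1}^tx_i^2=s_t^2P_tx_t^2$ for $t\le k$. Inputs after the first only add cost, so set them to zero. In terms of $z=A_{k+1}x_k$, the total cost is

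$$
\tfrac12(s_k^2+\epsilon_b)z^2+\tfrac12(z+w_{k+1})^2,
$$

where $\epsilon_b$ accounts for $u_1$ and tends to $0$ as $b\to\infty$.

A controller fixes $z$ through $u_1$, before seeing $w_{k+1}$, so its expected cost is at least $\frac12$. For either sign, the offline cost tends to $s_k^2/(2(1+s_k^2))=1/(2R_k(\gamma))$. This proves Theorem 3.3(2).

The resulting lower bound on regret tends to $1/(2(1+s_k^2))$. This is strictly larger than $\frac12\rho^{2k}$, because $1+s_k\le\rho^{-k}$ by (3). Since $A_1=0$, independent copies can be concatenated, so both bounds persist over arbitrarily long horizons. ∎

### E.2 Time-invariant systems

Take $A_t=\rho$ and $B_t=b>0$. The zero stabilizer has gain at most $\rho/(1-\rho)=\gamma$. Let $x_0=0$, and let the only disturbance be a random sign $w_T$.

Put $z_0=0$ and $z_j=\Gamma(z_{j-1})$, where $\Gamma(z)=1-(1+\rho^2z+b^2)^{-1}$. By induction, the least cost of moving from $0$ to $x$ in $j$ undisturbed steps is $x^2/(2z_j)$. It follows that the least total cost using only the last $j$ inputs is $(1-z_j)/2$.

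The half-difference argument of Appendix C shows that every controller has ratio at least $(1-z_k)/(1-z_T)\ge1+z_T-z_k$. The sequence $z_T$ increases to a fixed point $z_\infty\in(0,\,b^2/(1-\rho^2)]$. By concavity of $\Gamma$,

$$
z_\infty-z_k\ge\Gamma'(z_\infty)^kz_\infty=\big(\rho(1-z_\infty)\big)^{2k}z_\infty .
$$

The base $\rho(1-z_\infty)$ tends to $\rho$ as $b\to0$. ∎

### E.3 Theorem 3.4(2)

Let $x_0=(1,0)^\top$ and $w=0$, and let $\varepsilon_i$ be independent uniform signs. At times $t=ik+1$, $i\ge0$, put

$$
A_t=\begin{pmatrix}1&\varepsilon_i\\0&0\end{pmatrix},\qquad B_t=\begin{pmatrix}0\\1\end{pmatrix}.
$$

At all other times, put $A_t=I$ and $B_t=0$. On block $i$, meaning $ik<t\le(i+1)k$, the state is a constant $(X_i,U_i)$. Here $X_0=1$ and $X_{i+1}=X_i+\varepsilon_{i+1}U_i$.

A controller chooses $U_i$ before seeing $\varepsilon_{i+1}$. So $\mathbb EX_i^2\ge1$ for all $i$, and its expected cost is at least $T/2$. Offline, the single input $U_0=-\varepsilon_1$ gives total cost at most $k+\frac12$.

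It remains to bound the gain. Consider the displacements $\delta_t$ in block $i$, and let $D$ be the sum of their squared norms.

- Their free response within the block has energy at most $\frac12k(k-1)D$.
- They produce a first coordinate $z$ in block $i+1$, with $z^2\le2kD$. The input $-\varepsilon_{i+2}z$ cancels it at the start of block $i+2$, with energy at most $(2k+1)z^2$.

Treat $\delta_0$ as block $-1$, and use no input if block $i+2$ lies beyond $T$. Responses of the same kind from different blocks have disjoint supports. So the gain is at most $\sqrt{k(k-1)/2}+\sqrt{2k(2k+1)}\le3k\le\gamma$. ∎

## F Proof of Lemma 4.1

Put $\bar y_t=\bar p_t-\bar\pi_t$ and $\bar r_t=-B_t^\top\bar p_t$. Along an extremal, $x_t=\nabla f_t^*(p_t-\pi_t)$ and $u_t=\nabla c_t^*(-B_t^\top p_t)$. Hence $\bar x_t=W_t\bar y_t$ and $\bar u_t=U_t\bar r_t$ for symmetric matrices with

$$
\ell_f^{-1}I\preceq W_t\preceq I,\qquad \ell_c^{-1}I\preceq U_t\preceq m_c^{-1}I.
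$$

To obtain these, mollify the conjugates, average their Hessians along the segment, and pass to a subsequential limit.

Let $E_t=\langle\bar\pi_t,\bar x_t\rangle$. The dynamics give

$$
E_{t-1}-E_t=\langle\bar y_t,W_t\bar y_t\rangle+\langle\bar r_t,U_t\bar r_t\rangle\ge\|\bar x_t\|^2. \tag{12}
$$

**Part 1.** The case $\sigma=\tau$ is trivial, so let $\sigma>\tau$. Since $E_\tau=0$, (12) gives $E_t\le-\|\bar x_t\|^2\le0$ for all $t$, which includes the second claim.

Put $\psi_t=\rho^t$ for $\tau<t\le\sigma$, and $\psi_t=0$ otherwise. Apply Lemma D.1(a) to the sequence $\psi_t\bar p_t$, whose associated costates are $\psi_{t+1}\bar\pi_t$. Using the bounds on $W_t,U_t$ and (12),

$$
\begin{aligned}
\frac1{\gamma^2}\sum_{t=\tau}^{\sigma-1}\psi_{t+1}^2\|\bar\pi_t\|^2
&\le\sum_{t=\tau+1}^\sigma\Big(\frac{\|\psi_t\bar y_t+(\psi_t-\psi_{t+1})\bar\pi_t\|^2}{\ell_f}+\frac{\psi_t^2\|\bar r_t\|^2}{\ell_c}\Big)\\
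&\le\sum_{t=\tau+1}^\sigma\Big(\psi_t^2(E_{t-1}-E_t)+2\psi_t(\psi_t-\psi_{t+1})E_t+(\psi_t-\psi_{t+1})^2\|\bar\pi_t\|^2\Big)\\
&=\sum_{t=\tau+1}^\sigma(\psi_t-\psi_{t+1})^2\big(E_t+\|\bar\pi_t\|^2\big).
\end{aligned}
$$

The last line is summation by parts, using $E_\tau=0$ and $\psi_{\sigma+1}=0$. Drop the terms $E_t\le0$. For $\tau<t<\sigma$ we have $\psi_t-\psi_{t+1}=\psi_{t+1}/\gamma$, so the interior terms on the two sides cancel. What remains is $\rho^{\tau+1}\|\bar\pi_\tau\|\le\gamma\rho^\sigma\|\bar\pi_\sigma\|$. This is the first claim, since $\gamma/\rho=1+\gamma$.

**Part 2.** Now $E_\sigma=0$. Apply Lemma D.1(a) to $\bar p$ extended by zero. With (12),

$$
\sum_{t=\tau}^\sigma\|\bar\pi_t\|^2\le\gamma^2E_\tau\le\gamma^2\|\bar\pi_\tau\|\|\bar x_\tau\|.
$$

Hence $\|\bar\pi_\tau\|\le\gamma^2\|\bar x_\tau\|$ and $E_\tau\le\gamma^2\|\bar x_\tau\|^2$. The display then bounds every $\bar\pi_t$, and (12) gives $\sum_{t>\tau}\|\bar x_t\|^2\le E_\tau$. ∎

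## G Proof of Theorems 4.2, 4.3 and 4.4

Let $(x,u)$ be the trajectory of $PC_k$, and let $\mathrm{Reg}<\infty$ be its regret. Let $V_t(x)$ be the optimal cost of steps $t+1,\dots,T$ from state $x$. By telescoping,

$$
\mathrm{Reg}=\sum_ta_t,\qquad a_t=f_t(x_t)+c_t(u_t)+V_t(x_t)-V_{t-1}(x_{t-1}).
$$

We have $a_t=0$ once $t+k-1\ge T$.

The offline optimum is extremal, with costates $\pi^*$ and $\pi_T^*=0$. Every nonnegative $\ell$-smooth $g$ satisfies $\|\nabla g\|^2\le2\ell g$. So Lemma D.1(a) and strong convexity give, respectively,

$$
\sum_t\|\pi_t^*\|^2\le2\gamma^2\,\mathrm{cost}(OPT),\qquad\sum_t\|x_t-x_t^*\|^2\le2\,\mathrm{Reg}. \tag{13}
$$

Fix $t$ with $t+k-1<T$. Let $(\hat x,\hat\pi)$ be the states and costates of the plan made at step $t$. Let $(x',\pi')$ be those of the optimal continuation from $x_t$ to time $T$, so that $\pi_t'\in\partial V_t(x_t)$. For any pair $(\tilde x,\tilde u)$ reachable in one step from $x_{t-1}$, the extremal conditions give

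$$
f_t(\tilde x)+c_t(\tilde u)+V_t(\tilde x)\ge f_t(x_t)+c_t(u_t)+V_t(x_t)+\langle\pi_t'-\hat\pi_t,\tilde x-x_t\rangle+\tfrac12\|\tilde x-x_t\|^2 .
$$

Minimizing over the pair shows that $a_t\le\frac12\|\hat\pi_t-\pi_t'\|^2$. The two trajectories agree at time $t$. Whenever the plan is extremal up to time $\sigma\ge t$, Lemma 4.1(1) therefore gives

$$
\sqrt{2a_t}\le(1+\gamma)\rho^{\sigma-t}\|\hat\pi_\sigma-\pi'_\sigma\|. \tag{14}
$$

**Theorem 4.3.** Take $\sigma=t+k-1$, so that $\hat\pi_\sigma=0$. Lemma 4.1(2) on $[t,T]$ gives $\|\pi'_\sigma\|\le\|\pi^*_\sigma\|+\gamma^2\|x_t-x_t^*\|$. Take the $\ell_2$-norm of (14) over $t$ and use (13). With $\eta=\gamma(1+\gamma)\rho^{k-1}=(1+\gamma)^2\rho^k$, we get

$$
\sqrt{\mathrm{Reg}}\le\eta\sqrt{\mathrm{cost}(OPT)}+\gamma\eta\sqrt{\mathrm{Reg}} .
$$

Since $\gamma\eta\le\frac12$, it follows that $\mathrm{Reg}\le4\eta^2\,\mathrm{cost}(OPT)$. ∎

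**Theorem 4.2.** Drive the stabilizer with $\delta_0=x_0$ and $\delta_t=w_t$. Then $(\xi_t+w_t,\nu_t)$ is a feasible trajectory. In the original units, the triangle inequality gives

$$
\mathrm{cost}(OPT)\le\tfrac12\big(\gamma\sqrt{m_f}+\sqrt{\ell_f}\big)^2\Big(\|x_0\|^2+\sum_t\|w_t\|^2\Big). \tag{15}
$$

Combine this with Theorem 4.3. The converse was proved in Appendix E.1. ∎

**Theorem 4.4.** Let $k>d$ and $\sigma=t+k-1-d$. Let $G_\sigma(x)$ be the optimal cost of steps $\sigma+1,\dots,\sigma+d$ from $x$, including $F$. This function is convex and nonnegative. Steering to the origin shows that

$$
G_\sigma(x)\le\frac\kappa2\Big(\|x\|^2+\sum_{i=\sigma+1}^{\sigma+d}\|w_i\|^2\Big).
$$

Add to an optimal trajectory the $d$-step response that cancels $\pm\delta$. The final state is unchanged, so

$$
G_\sigma(x+\delta)+G_\sigma(x-\delta)-2G_\sigma(x)\le\kappa\|\delta\|^2.
$$

Thus $G_\sigma$ is $\kappa$-smooth. Since $w_i=x_i^*-A_ix_{i-1}^*-B_iu_i^*$ with bounded matrices, and $\sigma\ge1$,

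$$
\sum_\sigma\|\nabla G_\sigma(x^*_\sigma)\|^2\le2\kappa\sum_\sigma G_\sigma(x^*_\sigma)=O(\mathrm{cost}(OPT)). \tag{16}
$$

Up to time $\sigma$, the plan is extremal with $\hat\pi_\sigma=\nabla G_\sigma(\hat x_\sigma)$. Put $g=\nabla G_\sigma(x'_\sigma)-\pi'_\sigma$. Monotonicity of $\nabla G_\sigma$ and Lemma 4.1(1) give

$$
\langle g,\hat x_\sigma-x'_\sigma\rangle\le\langle\hat\pi_\sigma-\pi'_\sigma,\hat x_\sigma-x'_\sigma\rangle\le-\|\hat x_\sigma-x'_\sigma\|^2 .
$$

So $\|\hat x_\sigma-x'_\sigma\|\le\|g\|$, and hence $\|\hat\pi_\sigma-\pi'_\sigma\|\le(1+\kappa)\|g\|$. By Lemma 4.1(2),

$$
\|g\|\le\|\nabla G_\sigma(x^*_\sigma)\|+\|\pi^*_\sigma\|+\big(\kappa(1+\gamma)+\gamma^2\big)\|x_t-x_t^*\|.
$$

Now (13), (14) and (16) give $\sqrt{\mathrm{Reg}}\le M'\rho^k\big(\sqrt{\mathrm{cost}(OPT)}+\sqrt{\mathrm{Reg}}\big)$, with $M'$ independent of $k$, $T$ and $F$. Choose $k_0>d$ with $M'\rho^{k_0}\le\frac12$. This yields the competitive ratio, and (15) yields the regret. ∎

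## H Estimates of the Constants

**Proof of (3).** Since $\sqrt{1+s^2}\le1+s$, we have $1+s_{j+1}\le(1+s_j)/\rho$, so $s_k\le\rho^{-k}-1$. For the other direction, put $\eta=\ln(1/\rho)$. For $x\ge0$,

$$
\sinh(x+\eta)\le\sinh x+(e^\eta-1)\cosh x=\sinh x+\gamma^{-1}\cosh x .
$$

By induction, $s_k\ge\sinh(k\eta)\ge(\rho^{-k}-1)/2$. ∎

**Comparison of $\tilde s_k$ and $s_k$.** Let $\theta=\sqrt{1-\gamma^2\sin^2\beta}$ and $\omega=(\gamma\cos\beta+\theta)/(1+\gamma)\le1$. We show by induction that $\tilde s_j\ge\theta\omega^js_j$. Put $\epsilon=\theta\omega^j\le\theta$ and $s=s_j$. Then

$$
\theta\sqrt{1+\epsilon^2s^2}\ge\epsilon\sqrt{1+\theta^2s^2}\ge\epsilon\big(\sqrt{1+s^2}-(1-\theta)s\big).
$$

By (4) and the induction hypothesis,

$$
\tilde s_{j+1}\ge\epsilon\Big(\big(\cos\beta+\tfrac\theta\gamma\big)s+\tfrac1\gamma\big(\sqrt{1+s^2}-s\big)\Big)\ge\epsilon\,\omega\,s_{j+1}.
$$

Finally, $1-\theta\le\gamma^2\beta^2$ and $1-\omega\le\gamma\beta^2$. For $k>5\gamma$ this gives $\tilde s_k/s_k\ge1-\gamma^2\beta^2-k\gamma\beta^2\ge1-5\gamma/k$. ∎

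**Proof of (1).** Theorem 3.3 of [1] has $\lambda^{2d-1}=(S-1)/(S+1)$, where $S=\sqrt{1+2L_0/m_c}$. There

$$
L_0\ge\ell C(d)^2+\ell^2C(d)^4/m_c,\qquad\ell=\max(\ell_f,\ell_c).
$$

If $m_c\le m_f$, then $L_0/m_c\ge\kappa+\kappa^2$, so $S\ge1+\kappa$. Therefore

$$
\ln\frac1\lambda\le\frac2{(2d-1)(S-1)}\le\frac2{d\kappa}.
$$

On the other side, $\ln(1/\rho)\ge1/(1+\gamma)$ with $\gamma=\sqrt{d\kappa}$. The formulas in Appendix C of [1] give $C(d)\ge3$, so $\gamma\ge3$ and $\gamma^2>2(1+\gamma)$. This is the middle inequality of (1). ∎
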